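\documentclass[12pt,reqno]{amsart}

\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\hat}{\widehat}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\PE}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\Kv}{\mathrm{K}}
\newcommand{\dmin}{d_{\min}}
\newcommand{\dmax}{d_{\max}}
\newcommand{\eps}{\varepsilon}

\title[Spectral density of wavelet coefficients: a short proof]
{A short proof of the spectral density approximation for the wavelet coefficients of long memory time series,
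with application to log-regression estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moulines, Roueff and Taqqu proved that the variance and the cross spectral densities of the wavelet coefficients of a long
memory time series approach those of generalized fractional Brownian motion, at an exponential rate in the scale index. We
deduce their theorem from one pointwise inequality, whose majorant does not depend on the scale. The argument treats all pairs of
scales together, needs no estimate of truncated sums or integrals, and covers a larger range of the memory parameter. As an
application, we recover their results on the log-regression estimator from an elementary moment inequality, which replaces their
tail estimates for Gaussian quadratic forms. For a wavelet with $M$ vanishing moments, the condition $d\leq M$ in these results
is relaxed to $d<M+1/4$.
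\end{abstract}

\maketitle

\section{Introduction}

Consider a real-valued time series $X=\{X_k\}_{k\in\Zset}$ and write $[\Delta X]_k\eqdef X_k-X_{k-1}$. We say that $X$ has
\emph{memory parameter} $d\in\Rset$ and \emph{generalized spectral density}
\begin{equation}\label{eq:f}
f(\lambda)\eqdef|1-\rme^{-\rmi\lambda}|^{-2d}f^\ast(\lambda)
\end{equation}
when, for each non-negative integer $K>d-1/2$, the series $\Delta^KX$ is covariance stationary with spectral density
$|1-\rme^{-\rmi\lambda}|^{2K}f(\lambda)$. Here $f^\ast$ is even, non-negative, bounded and $2\pi$-periodic. ARFIMA processes and
sampled fractional Brownian motion (FBM) are of this type. In semi-parametric estimation, one wants to recover $d$ knowing
only that $f^\ast(\lambda)=f^\ast(0)\{1+O(|\lambda|^\beta)\}$, as in \cite{robinson}.

The estimator of \cite{abry} regresses the logarithm of the empirical wavelet variance on the scale index $j$. It was analyzed
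for continuous-time observations by \cite{bardet} and for time series by \cite{mrt}, hereafter MRT. The main theorem of MRT
states that the normalized spectral densities of the wavelet coefficients lie within $O(2^{-\beta j})$ of those of generalized
FBM.\footnote{We use the numbering of the arXiv version of MRT dated June 6, 2006, where this is Theorem~3. It is Theorem~1 in
the journal version.} It underlies the analysis of the wavelet Whittle estimator in \cite{mrt08}, and it was extended to
multivariate series by \cite{achard}. \cite{you} give a brief computation of the wavelet variance, but they replace the wavelet
filter by an ideal band-pass filter, and so do not obtain the theorem. The closest earlier proof known to us is the original one.

That proof starts from four estimates on the wavelet filters. It then treats the variance and the within-scale density
separately. Each time it bounds a main term, a truncated tail and an aliasing remainder, and the remainder falls into three cases
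according to the exponent of a partial sum or integral. The between-scale case is not written out.

We make the comparison \emph{before} summing over frequencies. At scale $j$ and rescaled frequency $\xi$, put
\[
\eps\eqdef 2^{-j}(1+|\xi|)\;.
\]
Relative to a fixed envelope of the Fourier transform of the wavelet, every error is $O(\eps^\beta)$. The aliasing error is of
this order because it is $O(\eps^{M+\alpha})$, where $M\geq1$ counts the vanishing moments and $\alpha>1$ measures the regularity
of the wavelet. Truncation needs no estimate, because it occurs only where $\eps\geq1$. This gives a single inequality,
(\ref{eq:key}) below, valid on the whole real line. Periodizing it gives the bound on all the densities, and integrating gives
the bound on the variance. Of the four filter estimates of MRT we need only the first, which we prove from the assumptions.

We obtain the bounds of MRT on their full parameter ranges. Two details of the printed statement are false and have to be
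amended: the dependence on the constant $L$ as $L\to0$, and joint continuity at the endpoint $d=M$. Remarks~\ref{rem:L}
and~\ref{rem:cont} give the counterexamples.

Section~\ref{sec:dwt} fixes the notation for wavelets. The main theorem is stated in Section~\ref{sec:density}, and its
consequences for the regression estimator in Section~\ref{sec:estim}. The proofs occupy Sections~\ref{sec:proof1}
and~\ref{sec:proof2}. Appendix~\ref{app:filter} contains the filter estimate and Appendix~\ref{app:log} an inequality for
logarithms of Gaussian quadratic forms. The main theorem uses Section~\ref{sec:proof1} and Appendix~\ref{app:filter} only. No
result of MRT is assumed.

\section{The Wavelet Transform of a Time Series}\label{sec:dwt}

Write $\hat g(\xi)\eqdef\int g(t)\rme^{-\rmi\xi t}\,dt$. As in MRT, we work with real functions
$\phi,\psi\in\mathrm{L}^2(\Rset)$, an integer $M\geq1$ and a number $\alpha>1$ such that:
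\begin{enumerate}
\item[(W-1)] both functions have compact support, $\hat\phi(0)=1$ and $\int\psi^2=1$;
\item[(W-2)] $(1+|\xi|)^\alpha\,\hat\psi(\xi)$ is bounded on $\Rset$;
\item[(W-3)] $\int t^p\psi(t)\,dt=0$ for $0\leq p<M$;
\item[(W-4)] $t\mapsto\sum_{k\in\Zset}k^p\phi(t-k)$ is a polynomial of degree $p$ for $0\leq p<M$.
\end{enumerate}
By (W-1) and (W-3), $\hat\phi$ is smooth and $\hat\psi(\xi)=\xi^M\chi(\xi)$, where $\chi$ is smooth and $\chi(0)$ is a non-zero
multiple of $\int t^M\psi(t)\,dt$. Together with (W-2), this gives
\begin{equation}\label{eq:b}
|\hat\psi(\xi)|\leq C\,b(\xi)\;,\qquad b(\xi)\eqdef|\xi|^M(1+|\xi|)^{-M-\alpha}\;.
\end{equation}

For $j\geq0$ and $k\in\Zset$, the wavelet coefficient $W_{j,k}$ is the inner product of $\sum_lX_l\phi(t-l)$ with
$2^{-j/2}\psi(2^{-j}t-k)$. Equivalently,
\[
W_{j,k}=\sum_{l\in\Zset}h_{j,2^jk-l}\,X_l\;,\qquad h_{j,l}\eqdef2^{-j/2}\int\phi(t+l)\psi(2^{-j}t)\,dt\;.
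\]
We denote the transfer function of this finite filter, and its rescaled version, by
\[
H_j(\lambda)\eqdef\sum_{l\in\Zset}h_{j,l}\,\rme^{-\rmi\lambda l}\;,\qquad G_j(\xi)\eqdef2^{-j/2}H_j(2^{-j}\xi)\;.
\]
By (W-3) and (W-4), $\sum_ll^ph_{j,l}=0$ for $0\leq p<M$, so that $(1-\rme^{-\rmi\lambda})^M$ divides $H_j$. Hence $W_{j,k}$ is a
finite linear combination of values of $\Delta^MX$. If $d<M+1/2$, this series is stationary, and the usual filtering formula reads
\begin{equation}\label{eq:cov}
\Cov(W_{j,k},W_{j',k'})=\int_{-\pi}^\pi\rme^{\rmi\lambda(2^jk-2^{j'}k')}f(\lambda)H_j(\lambda)\overline{H_{j'}(\lambda)}\,d\lambda\;.
\end{equation}

\section{Approximation of the Spectral Density of the Wavelet Coefficients}\label{sec:density}

Let $0\leq u\leq j$. Following MRT, we group the coefficients at scale $j-u$ into the vectors
$\mathbf{W}_{j,k}(u)\eqdef[W_{j-u,2^uk+v}]_{0\leq v<2^u}$ and introduce the unit vector
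$\be_u(\xi)\eqdef2^{-u/2}[\rme^{-\rmi v2^{-u}\xi}]_{0\leq v<2^u}$. Rescale the variable in~(\ref{eq:cov}) by $2^j$ and fold the
integral onto $(-\pi,\pi)$. The result is
\begin{equation}\label{eq:covD}
\Cov(W_{j,k},\mathbf{W}_{j,k'}(u))=\int_{-\pi}^\pi\rme^{\rmi\lambda(k-k')}\,\bD_{j,u}(\lambda)\,d\lambda\;,
\end{equation}
with the \emph{cross spectral density}
\begin{equation}\label{eq:Dj}
\bD_{j,u}(\lambda)\eqdef\sum_{\substack{\xi\in\lambda+2\pi\Zset\\-2^j\pi\leq\xi<2^j\pi}}
\be_u(\xi)\,f(2^{-j}\xi)\,G_j(\xi)\,\overline{G_{j-u}(2^{-u}\xi)}\;.
\end{equation}
The summand has period $2^{j+1}\pi$, so this agrees with the definition in MRT, where the sum runs over another period. The
scalar $\bD_{j,0}$ is the spectral density of $\{W_{j,k}\}_{k\in\Zset}$, and its integral is $\sigma_j^2\eqdef\Var(W_{j,0})$. The
corresponding quantities for generalized FBM are
\begin{align}
\label{eq:Dinf}
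\bD_{\infty,u}(\lambda;d)&\eqdef\sum_{\xi\in\lambda+2\pi\Zset}
\be_u(\xi)\,|\xi|^{-2d}\,\overline{\hat\psi(\xi)}\,\hat\psi(2^{-u}\xi)\;,\\
\nonumber
\Kv(d)&\eqdef\int_\Rset|\xi|^{-2d}\,|\hat\psi(\xi)|^2\,d\xi\;.
\end{align}

\begin{definition}
Given $\beta\in(0,2]$ and $L>0$, we write $f^\ast\in\calH(\beta,L)$ if $f^\ast$ is even and non-negative, and
$|f^\ast(\lambda)-f^\ast(0)|\leq Lf^\ast(0)|\lambda|^\beta$ whenever $|\lambda|\leq\pi$.
\end{definition}

For such $f^\ast$ and for $d\leq M$, the summands in~(\ref{eq:Dj}) and~(\ref{eq:Dinf}) have limits at $\xi=0$, because $G_j$ and
$\hat\psi$ vanish there to order $M$. We take these limits as their values. For $d>M$, the points $\lambda\in2\pi\Zset$ are left
out. Below, $|\cdot|$ is the Euclidean norm.

\begin{theorem}\label{thm:main}
Assume \textup{(W-1)--(W-4)}. Let $\beta\in(0,2]$, let $u\geq0$ be an integer, and suppose that
\begin{equation}\label{eq:range}
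(1+\beta)/2-\alpha<\dmin\leq\dmax<M+1/2\;.
\end{equation}
There is a constant $C$, determined by $u$, $\beta$, $\dmin$, $\dmax$ and the data $(\phi,\psi,M,\alpha)$, such that the
following hold for all $L>0$, $f^\ast\in\calH(\beta,L)$ and $d\in[\dmin,\dmax]$.
\begin{enumerate}
\item[(a)] For $j\geq0$,
\begin{equation}\label{eq:var}
\left|\sigma_j^2-f^\ast(0)\,\Kv(d)\,2^{2jd}\right|\leq C\,f^\ast(0)\,(1+L)\,2^{(2d-\beta)j}\;.
\end{equation}
\item[(b)] Put $\rho(\lambda)\eqdef1+|\lambda|^{2(M-d)}$. For $j\geq u$ and $|\lambda|\leq\pi$, we have
$|\bD_{\infty,u}(\lambda;d)|\leq C\rho(\lambda)$ and
\begin{equation}\label{eq:dens}
\left|\bD_{j,u}(\lambda)-f^\ast(0)\,\bD_{\infty,u}(\lambda;d)\,2^{2jd}\right|
\leq C\,f^\ast(0)\,(1+L)\,2^{(2d-\beta)j}\,\rho(\lambda)\;.
\end{equation}
If $\dmax\leq M$, the factor $\rho(\lambda)$ can be omitted.
\item[(c)] The function $\bD_{\infty,u}$ has period $2\pi$ in $\lambda$, and
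$\int_{-\pi}^\pi\bD_{\infty,0}(\lambda;d)\,d\lambda=\Kv(d)\in(0,\infty)$. If $\dmax\leq M$, then $\bD_{\infty,u}$ is continuous in
$\lambda$ for each $d$. It is jointly continuous on $\Rset\times[\dmin,\dmax]$, except possibly at the points
$(2k\pi,M)$, $k\in\Zset$, and it is jointly continuous at these points too if $\int t^M\psi(t)\,dt=0$.
\end{enumerate}
\end{theorem}

The theorem of MRT consists of (a), and of (b) and (c) for $\dmax\leq M$, up to the two amendments that we now explain.

\begin{remark}\label{rem:L}
MRT write $L$ in place of $1+L$. For each fixed $L>0$ the two forms are equivalent, and the same is true uniformly over
$L\geq L_0>0$. But a bound with the factor $L$ and with $C$ independent of $L$ is impossible. Take $\phi=\mathbf{1}_{[-1,0)}$, $M=1$,
any admissible $\psi$, $\beta=1$, $d=0$ and $f^\ast\equiv1$. Since $f^\ast\in\calH(1,L)$ for every $L>0$, such a bound would
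force $\sigma_j^2=\Kv(0)=2\pi$. Now the translates of $\phi$ are orthonormal, and $\psi$ is continuous by (W-2), so it is not a
step function. Bessel's inequality is therefore strict, and $\sigma_j^2=2\pi\sum_lh_{j,l}^2<2\pi$.
\end{remark}

\begin{remark}\label{rem:cont}
MRT assert joint continuity at $(2k\pi,M)$ without any condition. For $|\lambda|\leq\pi$, the term $\xi=\lambda$
of~(\ref{eq:Dinf}) equals
\begin{equation}\label{eq:central}
|\lambda|^{2(M-d)}\,2^{-uM}\,\be_u(\lambda)\,\overline{\chi(\lambda)}\,\chi(2^{-u}\lambda)\;,
\end{equation}
and we shall see that the other terms have a jointly continuous sum. As $\lambda\to0$, the norm of~(\ref{eq:central}) tends to $0$
if $d<M$, and to $2^{-uM}|\chi(0)|^2$ if $d=M$. So joint continuity fails whenever $\dmin<\dmax=M$ and $\int t^M\psi(t)\,dt\neq0$.
\end{remark}

\section{Application to the Log-Regression Estimator of the Memory Parameter}\label{sec:estim}

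In this section $\Delta^MX$ is centered and \emph{Gaussian}, and $f^\ast(0)>0$. We keep the convention of MRT (their Remark~1)
that no $H_j$ vanishes identically. By~(\ref{eq:var}), this can only fail for finitely many $j$.

Let the supports of $\phi$ and $\psi$ lie in $[-T,0]$ and $[0,T]$, for an integer $T\geq1$. The sample $X_1,\dots,X_n$ provides the
coefficients $W_{j,k}$ with $0\leq k<n_j\eqdef\lfloor2^{-j}(n-T+1)-T+1\rfloor$. Fix $\ell\geq1$ and weights
$\bw=[w_0,\dots,w_\ell]^{\top}$ with
\begin{equation}\label{eq:w}
\sum_{i=0}^\ell w_i=0\;,\qquad 2\log(2)\sum_{i=0}^\ell i\,w_i=1\;.
\end{equation}
For any $J_0\geq0$ such that $n_{J_0+\ell}\geq1$, set
\[
\hat\sigma_j^2\eqdef\frac1{n_j}\sum_{k=0}^{n_j-1}W_{j,k}^2\;,\qquad
\hat d_n\eqdef\sum_{i=0}^\ell w_i\log\hat\sigma^2_{J_0+i}\;,\qquad
m\eqdef\sum_{i=0}^\ell n_{J_0+i}\;.
\]

\begin{theorem}\label{thm:risk}
Assume \textup{(W-1)--(W-4)} and~\textup{(\ref{eq:range})}, with $\dmax<M+1/4$. Uniformly in $n$, $J_0$, $d\in[\dmin,\dmax]$ and
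$f^\ast\in\calH(\beta,L)$,
\[
\left|\PE[\hat d_n]-d\right|\leq C\left\{(m/n)^\beta+m^{-1}\right\}\qquad\text{and}\qquad\Var(\hat d_n)\leq C\,m^{-1}\;,
\]
where $C$ depends only on $\bw$, $\beta$, $L$, $\dmin$, $\dmax$ and $(\phi,\psi,M,\alpha,T)$.
\end{theorem}

With $2^{J_0}\asymp n^{1/(1+2\beta)}$, the mean square error is thus $O(n^{-2\beta/(1+2\beta)})$, which is the minimax rate found
by \cite{giraitis}. Next we identify the limiting variance. We write $\|\cdot\|_2$ for the norm of $\mathrm{L}^2(-\pi,\pi)$.

\begin{theorem}\label{thm:limit}
Under the assumptions of Theorem~\ref{thm:risk}, fix $d$ and $f^\ast$, and let $J_0=J_0(n)\to\infty$ in such a way that
$m\to\infty$. Then $m\,\Var(\hat d_n)\to(2-2^{-\ell})\,\bw^{\top}\mathbf{V}\bw$, where
\[
\mathbf{V}_{i,i'}\eqdef\frac{4\pi\,2^{2d|i-i'|}\,2^{\min(i,i')}}{\Kv(d)^2}\,
\left\|\bD_{\infty,|i-i'|}(\cdot\,;d)\right\|_2^2\;,\qquad0\leq i,i'\leq\ell\;.
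\]
\end{theorem}

\begin{remark}
For $\dmax\leq M$, these are Theorems~4 and~6 of MRT. Their variance bound has an additional term, the indicator of
$m/n\geq C^{-1}$, which turns out to be unnecessary. The condition $J_0\to\infty$ does not appear in the statement of their
Theorem~6, but it is used in its proof.
\end{remark}

\begin{remark}
The condition $d<M+1/4$ says that $\rho$ is square integrable. For FBM with Hurst index $H=d-1/2$ it reads $H<M-1/4$, a
condition familiar from the theory of quadratic variations (see \cite{istas} and \cite{coeurjolly}).
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof1}

By homogeneity we may take $f^\ast(0)=1$. The constants $C$, and those implied by $O(\cdot)$, depend only on the quantities listed
in the theorem. Define
\begin{align*}
F_j(\xi)&\eqdef2^{-2jd}f(2^{-j}\xi)\,G_j(\xi)\,\overline{G_{j-u}(2^{-u}\xi)}\;\mathbf{1}_{[-2^j\pi,2^j\pi)}(\xi)\;,\\
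F(\xi)&\eqdef|\xi|^{-2d}\,\overline{\hat\psi(\xi)}\,\hat\psi(2^{-u}\xi)\;,
\end{align*}
so that $2^{-2jd}\bD_{j,u}$ and $\bD_{\infty,u}$ are the $2\pi$-periodizations of $\be_uF_j$ and $\be_uF$. Recall that
$\eps=2^{-j}(1+|\xi|)$. We claim that, for every $\xi\neq0$,
\begin{equation}\label{eq:key}
|F_j(\xi)-F(\xi)|\leq C\,(1+L)\,\eps^\beta\,|\xi|^{-2d}\,b(\xi)^2\;.
\end{equation}

\medskip\noindent\textbf{Proof of~(\ref{eq:key}).}
Write $b$ for $b(\xi)$. By~(\ref{eq:b}) and $b(2^{-u}\xi)\leq2^{u\alpha}b$, both $\hat\psi(\xi)$ and $\hat\psi(2^{-u}\xi)$ are
$O(b)$. Hence $F(\xi)=O(|\xi|^{-2d}b^2)$. This proves~(\ref{eq:key}) outside $[-2^j\pi,2^j\pi)$, where $F_j=0$ and $\eps\geq1$.

Inside this interval, put $\omega=2^{-j}\xi$. Then $|\omega|\leq\eps\leq1+\pi$. Since $\beta\leq2<M+\alpha$, it follows that
\[
\omega^2=O(\eps^\beta)\qquad\text{and}\qquad2^{-j(M+\alpha)}|\xi|^M=\eps^{M+\alpha}\,b=O(\eps^\beta b)\;.
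\]
Lemma~\ref{lem:filter} in Appendix~\ref{app:filter}, applied at $(j,\xi)$ and at $(j-u,2^{-u}\xi)$, therefore gives the first two
of the relations
\begin{align*}
G_j(\xi)&=\hat\phi(\omega)\,\overline{\hat\psi(\xi)}+O(\eps^\beta b)\;,\\
\overline{G_{j-u}(2^{-u}\xi)}&=\overline{\hat\phi(\omega)}\,\hat\psi(2^{-u}\xi)+O(\eps^\beta b)\;,\\
2^{-2jd}f(\omega)&=|\xi|^{-2d}\left\{1+O\big((1+L)\eps^\beta\big)\right\}\;.
\end{align*}
The third follows from~(\ref{eq:f}), because $f^\ast(\omega)=1+O(L\eps^\beta)$ and
$\{\omega/(2\sin(\omega/2))\}^{2d}=1+O(\omega^2)$ on $[-\pi,\pi]$. Finally $|\hat\phi(\omega)|^2=1+O(\omega^2)$, since this
function is smooth and even. Multiplying the three relations yields~(\ref{eq:key}).

\medskip\noindent\textbf{Proof of} (b).
Let $B(\xi)\eqdef|\xi|^{2(M-d)}(1+|\xi|)^{\beta-2M-2\alpha}$, which does not depend on $j$. We have just shown that
\[
|F|\leq C\,B\qquad\text{and}\qquad|F_j-F|\leq C\,(1+L)\,2^{-\beta j}B\;.
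\]
Now $B(\xi)\leq|\xi|^{2(M-d)}$, and $B(\xi)\leq|\xi|^{-\gamma}$ for $|\xi|\geq1$, where $\gamma\eqdef2\dmin+2\alpha-\beta>1$
by~(\ref{eq:range}). So, for $0<|\lambda|\leq\pi$,
\begin{equation}\label{eq:sum}
\sum_{l\in\Zset}B(\lambda+2l\pi)\leq|\lambda|^{2(M-d)}+\sum_{l\neq0}|l|^{-\gamma}\leq C\rho(\lambda)\;.
\end{equation}
Since $|\be_u|=1$, both bounds in (b) follow. When $d\leq M$, the pointwise bounds extend to $\xi=0$ by continuity, so $\lambda=0$
is covered as well, and $\rho\leq1+\pi^{2(M-\dmin)}$.

\medskip\noindent\textbf{Proof of} (a) \textbf{and} (c).
Unfolding the non-negative series~(\ref{eq:Dinf}) for $u=0$ gives $\int_{-\pi}^\pi\bD_{\infty,0}=\Kv(d)$, which is positive because
$\psi\neq0$. We have $\int_{-\pi}^\pi\rho\leq C$, because $\dmax<M+1/2$. Hence $\Kv(d)$ is finite, and~(\ref{eq:var}) is the
integral of~(\ref{eq:dens}) with $u=0$.

Periodicity is clear from~(\ref{eq:Dinf}). The terms $\xi\neq\lambda$ of that series are jointly continuous on
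$[-\pi,\pi]\times[\dmin,\dmax]$, and their sum converges uniformly by the bound used in~(\ref{eq:sum}). The remaining term
is~(\ref{eq:central}). For $d\leq M$, it is continuous in $\lambda$, and jointly continuous away from $(0,M)$. If $\chi(0)=0$, it
is $O(\lambda^2)$ uniformly in $d$, and so it is jointly continuous at $(0,M)$ too. \qed

\section{Proofs of Theorems~\ref{thm:risk} and~\ref{thm:limit}}\label{sec:proof2}

Again $f^\ast(0)=1$, and the constants now depend on the quantities listed in Theorem~\ref{thm:risk}. From the definition of
$n_j$, we have $n_j=n2^{-j}+O(1)$, and $n_j\leq n2^{-j}\leq2(1+T)n_j$ as soon as $n_j\geq1$. Thus $n_j\asymp m\asymp n2^{-J_0}$ for
$J_0\leq j\leq J_0+\ell$.

Both proofs use an exact formula for the covariances of $S_j\eqdef\hat\sigma_j^2/\sigma_j^2$. Fix $u\leq\min(j,\ell)$ and put
$r_j(\tau)\eqdef2^{-2jd}\Cov(W_{j,0},W_{j-u,\tau})$, $\tau\in\Zset$. By~(\ref{eq:cov}),
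$\Cov(W_{j,k},W_{j-u,k'})=2^{2jd}r_j(k'-2^uk)$. Centered jointly Gaussian variables satisfy $\Cov(U^2,V^2)=2\Cov(U,V)^2$, whence
\begin{equation}\label{eq:covS}
n_{j-u}\,\Cov(S_j,S_{j-u})=\frac{2\cdot2^{4jd}}{\sigma_j^2\,\sigma_{j-u}^2}\sum_{\tau\in\Zset}q(\tau)\,r_j(\tau)^2\;.
\end{equation}
Here $q(\tau)\in[0,1]$ is the proportion of indices $0\leq k<n_j$ for which $0\leq2^uk+\tau<n_{j-u}$.
By~(\ref{eq:covD}), the sequence $r_j$ lists the Fourier coefficients of the components of $2^{-2jd}\bD_{j,u}$. Let $r$ be
obtained in the same way from $\bD_{\infty,u}$. Since $\dmax<M+1/4$, we have $\|\rho\|_2\leq C$. Parseval's identity and
Theorem~\ref{thm:main}(b) then give
\begin{equation}\label{eq:r}
\|r\|_{\ell^2}^2=2\pi\,\|\bD_{\infty,u}(\cdot\,;d)\|_2^2\leq C\;,\qquad\|r_j-r\|_{\ell^2}\leq C\,2^{-\beta j}\;.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:risk}]
The function $\Kv$ is continuous and positive on $[\dmin,\dmax]$. So, by~(\ref{eq:var}), the numbers
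$a_j\eqdef\sigma_j^2/(\Kv(d)2^{2jd})$ satisfy $|a_j-1|\leq C2^{-\beta j}$. They are also uniformly bounded away from zero. For
large $j$ this follows from the last inequality. For each of the finitely many other $j$, take $\delta\in(0,1]$ with
$L\delta^\beta\leq1/2$. Then $f\geq C^{-1}$ on $[\delta/2,\delta]$, and $\sigma_j^2\geq C^{-1}\int_{\delta/2}^\delta|H_j|^2>0$.
Consequently $|\log a_j|\leq C2^{-\beta j}$. Moreover,~(\ref{eq:covS}) and~(\ref{eq:r}) with $u=0$ show that
$\Var(S_j)\leq C/n_j$.

Using~(\ref{eq:w}), and with $j=J_0+i$ in each sum, we can write
\begin{equation}\label{eq:dec}
\hat d_n-d=\sum_{i=0}^\ell w_i\log a_j+\underbrace{\sum_{i=0}^\ell w_i(S_j-1)}_{Y}
+\underbrace{\sum_{i=0}^\ell w_i(\log S_j-S_j+1)}_{R}\;.
\end{equation}
The first sum is deterministic and is $O(2^{-\beta J_0})=O((m/n)^\beta)$. The variable $Y$ is centered, with $\Var(Y)\leq C/m$. By
Lemma~\ref{lem:log} in Appendix~\ref{app:log}, $(\PE R^2)^{1/2}\leq C/m$. Both bounds follow.
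\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
By~(\ref{eq:dec}), the standard deviations of $\hat d_n$ and $Y$ differ by at most $C/m$. It is thus enough to find the limit of
$m\Var(Y)$. Let $0\leq i'\leq i\leq\ell$, $j=J_0+i$ and $u=i-i'$. Since $n_{j-u}=2^un_j+O(1)$ and $n_j\to\infty$, we have
$q(\tau)\to1$ for each $\tau$. By~(\ref{eq:r}), $r_j^2\to r^2$ in $\ell^1$. Hence, by dominated convergence and~(\ref{eq:var}),
the right-hand side of~(\ref{eq:covS}) tends to $4\pi\,2^{2ud}\,\|\bD_{\infty,u}(\cdot\,;d)\|_2^2/\Kv(d)^2$. As
$m/n_{j-u}\to(2-2^{-\ell})2^{i'}$, we conclude that $m\,\Cov(S_{J_0+i},S_{J_0+i'})\to(2-2^{-\ell})\mathbf{V}_{i,i'}$.
\end{proof}

\appendix

\section{The aliasing error of the wavelet filters}\label{app:filter}

The following bound is the first inequality of Proposition~9 in MRT, rescaled, and the expansion~(\ref{eq:alias}) is also theirs.
The estimate~(\ref{eq:SF}) is the classical condition of \cite{strang}, which MRT quote from \citet[Theorem~2.8.1]{cohen}. We read
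both off the Fourier series of one periodic function, the Zak transform of $\phi$.

\begin{lemma}\label{lem:filter}
Under \textup{(W-1)--(W-4)}, there is a constant $C$ such that, for $j\geq0$ and $|\xi|\leq2^j\pi$,
\[
\left|G_j(\xi)-\hat\phi(2^{-j}\xi)\,\overline{\hat\psi(\xi)}\right|\leq C\,2^{-j(M+\alpha)}\,|\xi|^M\;.
\]
\end{lemma}

\begin{proof}
Put $\omega=2^{-j}\xi$ and $Z(t)\eqdef\sum_{l\in\Zset}\phi(t+l)\,\rme^{-\rmi\omega(t+l)}$. This function has period $1$, is locally
square integrable, and has Fourier coefficients $c_k=\hat\phi(\omega+2k\pi)$. Its Fourier series converges in $\mathrm{L}^2$ on
bounded intervals, so
\begin{equation}\label{eq:alias}
G_j(\xi)=2^{-j}\int Z(t)\,\rme^{\rmi\omega t}\,\psi(2^{-j}t)\,dt=\sum_{k\in\Zset}c_k\,\overline{\hat\psi(\xi+2^{j+1}k\pi)}\;.
\end{equation}
For $0\leq p<M$, the periodic function $\sum_l(t+l)^p\phi(t+l)$ is a polynomial, by (W-4) and the binomial formula. It is
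therefore constant. Expanding the exponentials in $Z$ by Taylor's formula, we see that $Z(t)$ differs from a constant by at most
$|\omega|^M\sum_l|t+l|^M|\phi(t+l)|$. Hence
\begin{equation}\label{eq:SF}
|c_k|\leq|\omega|^M\int|t|^M|\phi(t)|\,dt\;,\qquad k\neq0\;.
\end{equation}
Since $|\xi+2^{j+1}k\pi|\geq2^j|k|$, (W-2) now bounds the sum of the terms $k\neq0$ in~(\ref{eq:alias}) by
$C|\omega|^M2^{-j\alpha}\sum_{k\neq0}|k|^{-\alpha}$, and this series converges because $\alpha>1$.
\end{proof}

\section{An inequality for the logarithm of a Gaussian quadratic form}\label{app:log}

The next lemma takes the place of Proposition~13 in MRT, whose proof goes through two exponential bounds on the lower tail. It
involves no spectral radius, which is why unbounded spectral densities are allowed in Section~\ref{sec:estim}. The use of
convexity to reduce a moment of a quadratic form to the case of rank one can be found in \citet[Lemma~2.1]{barvinok}.

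\begin{lemma}\label{lem:log}
Let $S$ be the squared norm of a centered Gaussian vector, and suppose that $\PE S=1$. Then, for a universal constant $C$,
\[
\PE\left[(\log S-S+1)^2\right]\leq C\,\Var(S)^2\;.
\]
\end{lemma}

\begin{proof}
Diagonalizing the covariance matrix, write $S=\sum_ip_i\zeta_i^2$, where the $\zeta_i$ are independent standard normal variables,
$p_i>0$ and $\sum_ip_i=1$. Then $\Var(S)=2\sum_ip_i^2$. By convexity of $x\mapsto x^{-1/4}$,
\[
\PE\,S^{-1/4}\leq\sum_ip_i\,\PE|\zeta_i|^{-1/2}=\PE|\zeta_1|^{-1/2}<\infty\;.
\]
For $s\geq2$, the cumulant of order $s$ of $S$ is $2^{s-1}(s-1)!\sum_ip_i^s\leq C_s\Var(S)^{s/2}$. The moment--cumulant formula
thus gives $\PE(S-1)^8\leq C\,\Var(S)^4$.

Finally, $|\log x-x+1|\leq C(x-1)^2x^{-1/16}$ for all $x>0$. Indeed, the ratio of the two sides extends continuously to $x=1$ and
tends to zero at $0$ and at $\infty$. By the Cauchy--Schwarz inequality,
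\[
\PE\left[(\log S-S+1)^2\right]\leq C\left\{\PE(S-1)^8\right\}^{1/2}\left\{\PE\,S^{-1/4}\right\}^{1/2}\leq C\,\Var(S)^2\;.\qedhere
\]
\end{proof}

\end{document}
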